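\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}[section]

\begin{document}
\title{Distinguishing extension numbers for $S^1$ and $C_n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring of a set on which a group acts is distinguishing if no nontrivial
group element preserves it. The distinguishing extension number measures how
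many points must be left blank to guarantee that any coloring of the other
points can be completed to a distinguishing one. Lombardi, confirming two
conjectures of Ferrara, Gethner, Hartke, Stolee, and Wenger, showed that this
number is $6$ for the circle and is $4$, $5$, or $6$ for the cycle $C_n$,
$n\geq 6$, according to the divisibility of $n$ by $4$ and $5$. We give a short,
self-contained proof. It yields a slightly sharper statement: a set of four or
more blanks can fail exactly when it lies in the vertex set of a square or of a
regular pentagon. The same proof works in every abelian group with at most one
element of order two.
\end{abstract}

\section{Introduction}

Suppose that a group $\Gamma$ acts faithfully on a set $X$. A coloring of $X$ is
\emph{distinguishing} if the identity is the only element of $\Gamma$ preserving
it, and $D_\Gamma(X)$ denotes the least number of colors in such a coloring.
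Albertson and Collins \cite{AC} introduced this invariant for automorphism
groups of graphs, and Tymoczko \cite{T} extended it to general actions. Two
colors suffice for the circle $S^1$ under $O(2)$, and for the cycle $C_n$ under
$\Aut(C_n)$ when $n\geq 6$, whereas $C_3$, $C_4$, and $C_5$ need three.

Ferrara, Gethner, Hartke, Stolee, and Wenger \cite{F} asked what happens when
most of the coloring is chosen by an adversary. We use the notation of \cite{L}.

\begin{definition}
Let $k=D_\Gamma(X)$. A set $W\subset X$ has the \emph{precoloring extension
property} $P(W)$ if each $k$-coloring of $X-W$ is the restriction of a
distinguishing $k$-coloring of $X$.
\end{definition}

\begin{definition}
The \emph{distinguishing extension number} $\ext_D(X,\Gamma)$ is the least $m$
such that $P(W)$ holds whenever $|W|\geq m$ and the pointwise stabilizer of $W$
is trivial. We write $\ext_D(C_n)$ when $\Gamma=\Aut(C_n)$.
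\end{definition}

The first results on these numbers were the following.

\begin{known}[\cite{F}]
The line with its isometry group has extension number $4$, and so does $C_n$ if
every prime factor of $n$ is at least $7$. Moreover,
$6\leq\ext_D(S^1,O(2))\leq 16$.
\end{known}

Exact values for the circle and the remaining cycles were conjectured in
\cite{F} and established by Lombardi \cite[Theorem 1]{L}. This is the theorem we
reprove.

\begin{theorem}[Lombardi]\label{main}
We have $\ext_D(S^1,O(2))=6$, and for $n\geq 6$,
\[
\ext_D(C_n)=
\begin{cases}
6 & \text{if } 5\mid n,\\
5 & \text{if } 4\mid n \text{ and } 5\nmid n,\\
4 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

We deduce it from a description of all sets of at least four points for which
extension can fail. In an abelian group, call a coset of a subgroup of order $4$
a \emph{square}, and a coset of a subgroup of order $5$ a \emph{pentagon}.

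\begin{proposition}
Let $A$ be an abelian group with at most one element of order two, and let
$\Gamma$ be the group of maps $z\mapsto a\pm z$, $a\in A$. Let $W\subset A$ with
$|W|\geq 4$. Some $2$-coloring of $A-W$ has no distinguishing extension to a
$2$-coloring of $A$ if and only if $W$ is contained in a square or a pentagon.
\end{proposition}

For $A=\R/\Z$ this contains both parts of the Proposition of \cite{L}, and it
removes the assumption made there, for $|W|=4$, that no two points of $W$ lie on
a common pentagon.

The proof in \cite{L}, which is the only earlier one we know, is organized by
the shape of $W$. It adapts the orbit analysis of \cite{F} to handle most
four-point sets, treats four further families of configurations with explicitly
chosen colorings, and ends with a case analysis of five-point sets. Our proof
studies the precoloring instead. If no extension is distinguishing, we show that
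some extension is periodic or becomes so when one point is recolored. A coloring
with at least four periods then behaves like a constant one when three points
are changed, and this reduces the problem to a question about isosceles
triangles.

Several ideas come from the earlier papers. Composing the reflections of two
colorings that differ at one point, to get a translation that almost preserves
them, is the basic device of \cite{F}; the examples giving the lower bounds are
also from there. Applying this device to three neighboring colorings, and using
the fact that the resulting translations commute, is due to Lombardi
\cite[Lemmas 2.3.4, 2.3.8, 2.4.2]{L}, who also used the case $|T|=1$ of our
Lemma~\ref{stable} in another form. He chooses the colorings, configuration by
configuration, so that commutativity gives a contradiction. The main change here
is to write commutativity as an identity between indicator functions and to
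solve that identity once (Lemma~\ref{three}). No result of \cite{F} or \cite{L}
is assumed. The theorems of \cite{L} in dimension two and higher are not treated
here.

\section{Theorem 1: Extending precolorings on circles and cycles}

\subsection{Preliminaries}

Let $A$ and $\Gamma$ be as in the Proposition, with $|A|\geq 4$. The elements of
$\Gamma$ are the \emph{translations} $z\mapsto a+z$ and the \emph{reflections}
$z\mapsto a-z$. We identify a red-blue coloring with its set $C\subset A$ of red
points, so that recoloring the points of a set $T$ produces the symmetric
difference $C\sd T$.

A set $C$ is \emph{symmetric} if some nontrivial element of $\Gamma$ preserves
it. Its \emph{periods} form the subgroup $\Per(C)=\{p\in A: C+p=C\}$, and $C$ is
\emph{periodic} if $\Per(C)\neq\{0\}$. Distinct points $x,y$ are
\emph{antipodal} if $2x=2y$. By the assumption on $A$, a point has at most one
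antipode. We will use four elementary facts.

\begin{itemize}
\item[(F1)] The only nontrivial element of $\Gamma$ fixing $x$ is
$z\mapsto 2x-z$. A reflection has at most two fixed points.
\item[(F2)] If $x,y$ are distinct and not antipodal, the only nontrivial element
of $\Gamma$ preserving $\{x,y\}$ is $z\mapsto x+y-z$.
\item[(F3)] A three-point set is symmetric if and only if it can be written as
$\{e,x,y\}$ with $x+y=2e$. We call such an $e$ an \emph{apex}.
\item[(F4)] If $z\mapsto a-z$ and $z\mapsto b-z$ both preserve $C$, then
$a-b\in\Per(C)$. Hence a symmetric set that is not periodic has exactly one
nontrivial symmetry, which is a reflection.
\end{itemize}

For (F2), note that a nontrivial map fixing both points, or a translation
exchanging them, forces $2x=2y$. For (F3), a reflection preserving a three-point
set fixes one point and exchanges the other two, while a nontrivial translation
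preserving it has order three, in which case every point is an apex.

\subsection{A proof of the Proposition}

We state three lemmas, derive the Proposition from them, and prove them in
Section~\ref{lemmas}.

\begin{lemma}\label{stable}
Let $T\subset A$ be finite with $|T|<|\Per(C)|$. Then every $\gamma\in\Gamma$
that preserves $C\sd T$ preserves both $C$ and $T$.
\end{lemma}

Say that a reflection $\tau$ \emph{displaces} a pair $\{x,y\}$ of distinct
points if $\tau x,\tau y\notin\{x,y\}$. Among any three points moved by $\tau$,
some two are not exchanged, and these form a displaced pair.

\begin{lemma}\label{three}
Let $C$ be a coloring that is not periodic and is preserved by a reflection
$\tau$. Suppose that $\tau$ displaces a monochromatic pair $\{x,y\}$, and that
each of $C\sd\{x\}$ and $C\sd\{y\}$ is preserved by some reflection. Then
$|\Per(C\sd\{e\})|\geq 4$ for some $e\in A$.
\end{lemma}

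\begin{lemma}\label{isosceles}
Let $|W|\geq 4$, and let $e\in A$ be such that $\{e,x,y\}$ is symmetric for all
distinct $x,y\in W-\{e\}$. If $e\notin W$, or if $e$ is an apex of a three-point
subset of $W$, then $W$ is contained in a square or a pentagon.
\end{lemma}

\begin{proof}[Proof of the Proposition]
Suppose first that $W$ lies in a square or pentagon $K$, and color $A-W$ blue.
Any extension $C$ is a subset of $K$. One of $C$ and $K-C$ has at most two
points, so it is preserved by $z\mapsto x+y-z$ for some $x,y\in K$, possibly
equal. This reflection preserves $K$, and therefore it preserves $C$.

For the converse, fix a precoloring of $A-W$ all of whose extensions are
symmetric.

\medskip\noindent\textbf{Case 1.} \emph{Some extension $C$ is periodic.}
Put $H=\Per(C)$. For $T\subset W$, the coloring $C\sd T$ is again an extension,
so Lemma~\ref{stable} gives:
\begin{equation}\label{star}
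\text{if $T\subset W$ is finite and $|T|<|H|$, then $C$ and $T$ have a common
nontrivial symmetry.}
\end{equation}
We apply this with $|T|=1$, $2$, and $3$ in turn.

Taking $T=\{x\}$ shows that $z\mapsto 2x-z$ preserves $C$ for every $x\in W$. By
(F4), $2(x-y)\in H$ for all $x,y\in W$. If $|H|=2$, then $W$ lies in a coset of
the subgroup $\{z:2z\in H\}$, which has at most four elements, so $W$ is a
square. We may therefore assume that $|H|\geq 3$.

If $x,y\in W$ are distinct and not antipodal, then \eqref{star} and (F2) show
that $z\mapsto x+y-z$ preserves $C$. So does $z\mapsto 2x-z$, and hence
$x-y\in H$. If $x,y\in W$ are antipodal, then a third point of $W$ is antipodal
to neither, and again $x-y\in H$. Thus $W$ lies in one coset of $H$, and
$|H|\geq 4$.

Now \eqref{star} says that every three-point subset of $W$ is symmetric.
Lemma~\ref{isosceles}, with $e$ an apex of any one of them, finishes this case.

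\medskip\noindent\textbf{Case 2.} \emph{No extension is periodic.}
By (F4), each extension $C$ has a unique nontrivial symmetry, a reflection
$\tau_C$. We claim that for some extension $C$, the reflection $\tau_C$
displaces a monochromatic pair in $W$.

Let $C_0$ be the extension in which $W$ is blue, and let $\tau=\tau_{C_0}$. If
$\tau$ displaces no pair in $W$, then it moves at most two points of $W$. It
also fixes at most two, so $W=\{u,v,x,y\}$, where $\tau$ fixes $u,v$ and
exchanges $x,y$. Take $C=C_0\sd\{x\}$. Since $\tau$ moves $x$, it does not
preserve $C$, so $\tau_C\neq\tau$. By (F1), $\tau_C$ moves $u$ and $v$. It moves
$y$ as well, since otherwise both $\tau_C$ and $\tau$ would preserve the
extension $C_0\sd\{x,y\}$. Thus $\tau_C$ moves the three blue points $u,v,y$,
which proves the claim.

For $C$ as in the claim, Lemma~\ref{three} gives a point $e$ such that
$C'=C\sd\{e\}$ has at least four periods. As no extension is periodic,
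$e\notin W$. For any distinct $x,y\in W$, the coloring
$C'\sd\{e,x,y\}=C\sd\{x,y\}$ is an extension, so it is symmetric. By
Lemma~\ref{stable}, $\{e,x,y\}$ is symmetric, and Lemma~\ref{isosceles} applies.
\end{proof}

\subsection{Proofs of the three lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{stable}]
The sets $C$ and $\gamma C$ have the same periods, so $\gamma C\setminus C$ is a
union of cosets of $\Per(C)$. Let $z\in\gamma C\setminus C$. If $z\notin T$,
then $z\notin C\sd T$, so the point $\gamma^{-1}z$ of $C$ is not in $C\sd T$
either, and it must lie in $T$. Thus $z$ belongs to $T\setminus C$ or to
$\gamma(T\cap C)$, and
\[
|\gamma C\setminus C|\leq |T\setminus C|+|T\cap C|=|T|<|\Per(C)|.
\]
It follows that $\gamma C\setminus C$ is empty. The same holds for
$\gamma^{-1}$, so $\gamma$ preserves $C$, and hence also $T=C\sd(C\sd T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{three}]
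Exchanging the colors if necessary, assume that $x,y\notin C$. Write the
reflections preserving $C\cup\{x\}$ and $C\cup\{y\}$ as $z\mapsto\tau z+p$ and
$z\mapsto\tau z+q$. Both $p$ and $q$ are nonzero, because $\tau$ preserves $C$
and moves $x$ and $y$. Put $x'=\tau x+p$ and $y'=\tau y+q$. The first reflection
sends $C$ to $C+p$ and $x$ to $x'$, so $C+p$ is obtained from $C\cup\{x\}$ by
deleting $x'$. The second behaves in the same way. Writing $\one_S$ for the
integer-valued indicator function of $S$ and $\delta_z=\one_{\{z\}}$, we have
\begin{equation}\label{shift}
\one_{C+p}=\one_C+\delta_x-\delta_{x'},\qquad
\one_{C+q}=\one_C+\delta_y-\delta_{y'}.
\end{equation}
Since $C$ is not periodic, $x'\neq x$ and $y'\neq y$; in particular
$x',y'\in C$.

Translating the first equation by $q$ and the second by $p$ gives two
expressions for $\one_{C+p+q}-\one_C$:
\[
(\delta_y-\delta_{y'})+(\delta_{x+q}-\delta_{x'+q})
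=(\delta_x-\delta_{x'})+(\delta_{y+p}-\delta_{y'+p}).
\]
In other words, there is an equality of multisets
\[
\{\,x,\ y',\ y+p,\ x'+q\,\}=\{\,y,\ x',\ x+q,\ y'+p\,\}.
\]
The point $x$ differs from $y$, $x'$, and $x+q$, so $x=y'+p$. Likewise
$y=x'+q$. The point $x'$ differs from $x$ and $x'+q$, and it differs from $y+p$
because $\tau x\neq y$. So $x'=y'$. Call this point $e$; then $x=e+p$ and
$y=e+q$, and \eqref{shift} becomes
\[
\one_{C+p}-\delta_{e+p}=\one_C-\delta_e=\one_{C+q}-\delta_{e+q}.
\]
This says that $p$ and $q$ are periods of $C\setminus\{e\}=C\sd\{e\}$. Finally,
$p-q=x-y\neq 0$ and $p+q=y-\tau x\neq 0$, so the periods $0,p,q,p+q$ are
distinct.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{isosceles}]
Translate so that $e=0$. By (F3), given two distinct nonzero points of $W$,
either they are negatives of each other or one is twice the other. The set $W$
contains two distinct points $a$ and $-a$. If $0$ is an apex, this is the
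hypothesis. If $0\notin W$, it holds because four points of $W$ form six pairs,
at most four of which have the form $\{x,2x\}$.

Let $w$ be any point of $W-\{0,a,-a\}$; there is at least one. The pairs
$\{a,w\}$ and $\{-a,w\}$ give
\[
(w=2a\ \text{ or }\ 2w=a)\qquad\text{and}\qquad(w=-2a\ \text{ or }\ 2w=-a).
\]
We cannot have $a=2w=-a$, so, after exchanging the names of $a$ and $-a$ if
necessary, $w=2a$. The second condition now reads $4a=0$ or $5a=0$. As
$2a\neq 0$, the subgroup generated by $a$ has order $4$ or $5$. It contains
every such $w$, and hence all of $W$.
\end{proof}

\subsection{Completing the proof of Theorem 1}

\begin{proof}[Proof of Theorem~\ref{main}]
For $A=\Z/n\Z$ the group $\Gamma$ is $\Aut(C_n)$, and for $A=\R/\Z$ it is
$O(2)$. By (F3), the sets $\{0,1,3\}\subset\Z/n\Z$ (for $n\geq 6$) and
$\{0,\frac16,\frac12\}\subset\R/\Z$ are not symmetric, so $D_\Gamma(A)=2$. By
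(F1), any set of at least three points has trivial pointwise stabilizer.

If $a\neq -a$, then every subset of $W=\{-a,0,a\}$ is symmetric, so the all-blue
precoloring shows that $P(W)$ fails. By the Proposition, the largest size of a
set $W$ for which $P(W)$ fails is therefore $5$ if $A$ has a subgroup of order
$5$, is $4$ if $A$ has a subgroup of order $4$ but none of order $5$, and is $3$
otherwise. The extension number is one more than this size.
\end{proof}

The same argument with $A=\R$ recovers the value $4$ for the line from \cite{F}.
With $A=\R^2$ it recovers the value $4$ for the group of translations and
half-turns of the plane \cite[Lemma 3.2]{L}.

\subsection{A corollary on recoloring}

Lombardi obtained the following from one of his special configurations
\cite[Corollary 2.5.1]{L}. It also follows from our first two lemmas.

\begin{corollary}
Every $2$-coloring of $S^1$ can be made distinguishing by recoloring at most
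three points.
\end{corollary}

\begin{proof}
Let $C$ be a symmetric coloring. If $C$ has at least four periods, recolor a
three-point set that is not symmetric and apply Lemma~\ref{stable}. If $C$ has
two or three periods, then by (F4) some reflection $z\mapsto 2x-z$ does not
preserve $C$, and $C\sd\{x\}$ is distinguishing by Lemma~\ref{stable} and (F1).

Otherwise $C$ is not periodic and is preserved by a reflection $\tau$. One color
class is infinite, so $\tau$ displaces some monochromatic pair $\{x,y\}$.
Neither $C\sd\{x\}$ nor $C\sd\{y\}$ is periodic, since Lemma~\ref{stable} would
then force $\tau$ to fix $x$ or $y$. If neither is distinguishing,
Lemma~\ref{three} gives a point $e$ for which $C\sd\{e\}$ has at least four
periods. By Lemma~\ref{stable}, recoloring $T=e+\{0,\frac16,\frac12\}$ in
$C\sd\{e\}$ gives a distinguishing coloring, and it differs from $C$ at two
points.
\end{proof}

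\section{Open questions}

The proofs of Lemmas~\ref{stable} and~\ref{three} make no use of the bound on
the number of elements of order two, but the rest of the argument does.

\begin{question}
What is the analogue of the Proposition for abelian groups with several elements
of order two, such as the torus $(\R/\Z)^d$?
\end{question}

Both lemmas do rely on the fact that every element of $\Gamma$ has the form
$z\mapsto a\pm z$. They therefore do not apply to the full isometry group $E(2)$
of the plane, whose extension number was conjectured in \cite{F} to be $7$. We
know of no resolution even of the weaker conjecture from \cite{L} that it is
finite.

\begin{question}
Is there a version of Lemma~\ref{three} for $E(2)$ that implies
$\ext_D(\R^2,E(2))<\infty$?
\end{question}

\begin{thebibliography}{9}
\bibitem{AC} M.~O. Albertson and K.~L. Collins, Symmetry breaking in graphs,
\emph{Electron. J. Combin.} \textbf{3} (1996), R18.

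\bibitem{F} M.~Ferrara, E.~Gethner, S.~G. Hartke, D.~Stolee, and P.~S. Wenger,
Extending precolorings to distinguish group actions, arXiv:1405.5558 (2014).

\bibitem{L} A.~Lombardi, Distinguishing extension numbers for $\R^n$ and $S^n$,
arXiv:1408.5849 (2014).

\bibitem{T} J.~Tymoczko, Distinguishing numbers for graphs and groups,
\emph{Electron. J. Combin.} \textbf{11} (2004), R63.
\end{thebibliography}

\end{document}
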